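\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\dlog}{\,d\!\log}
\newcommand{\HH}{\mathsf H}
\newcommand{\CC}{\mathsf C}
\newcommand{\bb}{\mathsf b}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[The improved integrality conjecture]
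{A counterexample to the improved integrality conjecture for knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the improved integrality conjecture of Garoufalidis, Kucharski and Su\l kowski for extremal BPS invariants. It fails, in every framing, for the knot $10_{46}$ and for infinitely many other alternating hyperbolic knots. We also prove that it holds for all torus knots in all framings.
\end{abstract}

\maketitle

\section{Introduction}

The Labastida--Mari\~no--Ooguri--Vafa (LMOV) invariants of a knot are integers extracted from its colored HOMFLY--PT polynomials \cite{OV,LMV,LP}. Garoufalidis, Kucharski and Su\l kowski \cite{GKS} studied the genus zero invariants $b_r^\pm$ of highest and lowest $a$-degree in color $r$. In all their examples $b_r^\pm$ was divisible by $r$, up to a factor depending only on the knot, and they conjectured that this always happens. In this paper we show that the conjecture is false in general and true for torus knots.

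A related congruence appears in the proof of the framed LMOV conjecture by Liu, Peng and Zhu \cite{LPZ}. They compare a cycle color with the Adams transform of a shorter one, and obtain integrality from agreement to second order. The conjecture of \cite{GKS} amounts to agreement to third order. We compute the third-order term in the classical limit. The new term is a differential form on an algebraic curve attached to the knot, and for $10_{46}$ this form survives all iterates of the Cartier operator modulo $3$.

\subsection{Notation and framing conventions}
We use the normalization of \cite{LPZ}. Put $\{m\}=q^m-q^{-m}$ and $z=\{1\}$. The framed HOMFLY--PT polynomial satisfies $\mathcal H(L_+)-\mathcal H(L_-)=z\mathcal H(L_0)$. A positive curl contributes $a$, and the unknot $U$ has value $(a-a^{-1})/z$.

Let $W_r(K)\in\Q(q)[a^{\pm1}]$ be the unreduced invariant of a zero-framed knot $K$ colored by the one-row partition $(r)$. For a framing $\tau\in\Z$ put
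\[
 W_r^\tau=(-1)^{\tau r}q^{\tau r(r-1)}W_r .
\]
Define $f_r^\tau$ and the classical BPS polynomials $b_r^\tau(a)$ by
\begin{equation}\label{eq:bps}
 \log\sum_{r\ge0}W_r^\tau x^r=\sum_{d,r\ge1}\frac1d f_r^\tau(q^d,a^d)x^{rd},
 \qquad b_r^\tau(a)=\lim_{q\to1}zf_r^\tau(q,a).
\end{equation}

We call $K$ \emph{nondegenerate at the top} if there is an integer $\nu_+$ such that $\deg_aW_r\le r\nu_+$ for all $r$, and the coefficient of $a^{\nu_+}$ in $zW_1$ is nonzero at $q=1$. Then $\deg_aW_r=r\nu_+$ for all $r$, by Lemma~\ref{lem:slope} below. Nondegeneracy at the bottom and the integer $\nu_-$ are defined in the same way with the lowest degree. The \emph{extremal BPS invariant} $b_r^{\pm,\tau}$ is the coefficient of $a^{r\nu_\pm}$ in $b_r^\tau(a)$. We write $b_r^\pm=b_r^{\pm,0}$.

\begin{conjecture}[Improved integrality \cite{GKS}]\label{conj}
For each knot there are nonzero integers $\gamma^\pm$ such that $\gamma^\pm b_r^\pm\in r\Z$ for all $r\ge1$.
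\end{conjecture}

For odd $r$, the usual changes of convention (mirror image, $a\mapsto-a$, $x\mapsto-x$) only change the sign of $b_r^\pm$ or exchange the two ends. They do not affect our counterexamples.

\subsection{Main results}
Let $K_0=T(2,3)\#T(2,5)$. For $n\ge1$, let $K_n$ be the closure of the braid
\begin{equation}\label{eq:Kn}
 \sigma_1^5\,\mathsf c_n\,\sigma_1^3\,\mathsf c_n\in B_{2n+1},
 \qquad
 \mathsf c_n=\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots\sigma_{2n-1}\sigma_{2n}^{-1}.
\end{equation}
For $n\ge1$ these are distinct alternating hyperbolic knots (Lemma~\ref{lem:hyperbolic}). The first one, the closure of $\sigma_1^5\sigma_2^{-1}\sigma_1^3\sigma_2^{-1}$, is the $(5,3,2)$ pretzel knot $10_{46}$.

\begin{theorem}\label{thm:main}
Every $K_n$ is nondegenerate at the top. For every $n\ge0$ and $\tau\in\Z$ there is an integer $M\ge1$ such that
\[
 b^{+,\tau}_{3^{2+jM}}(K_n)\equiv(-1)^\tau\pmod3\qquad\text{for all }j\ge0.
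\]
In particular, Conjecture~\ref{conj} is false for $10_{46}$ and for every $K_n$.
\end{theorem}

Thus $b_r^+$ is coprime to $r$ for infinitely many $r$. The same method gives two positive results.

\begin{theorem}\label{thm:torus}
Let $1\le D<k$ be coprime. The torus knot $T(D,k)$ is nondegenerate at both ends. For all $\tau\in\Z$ and $r\ge1$,
\[
 24Dk(D+k)^2\,b_r^{+,\tau}\in r\Z,\qquad
 24D(k-D)k^2\,b_r^{-,\tau}\in r\Z .
\]
Hence Conjecture~\ref{conj} holds for all torus knots, in all framings.
\end{theorem}

\begin{theorem}\label{thm:framing}
Let $K$ be nondegenerate at one end, and write $b_r^\tau$ for its extremal invariants at that end. Suppose that $\gamma b_r^{\tau_0}$ and $\gamma b_r^{\tau_1}$ lie in $r\Z$ for all $r$. Then $24\gamma(\tau_1-\tau_0)b_r^\tau\in r\Z$ for all $r$ and $\tau$. So improved integrality holds in no framing, in exactly one framing, or in all framings.
\end{theorem}

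Sections~\ref{sec:curve}--\ref{sec:cable} determine the extremal invariants of torus knots and of the knots $K_n$. Section~\ref{sec:frobenius} contains the third-order comparison and the proofs of Theorems~\ref{thm:torus} and~\ref{thm:framing}. Section~\ref{sec:cartier} gives a periodicity theorem modulo $p$. We apply it in Section~\ref{sec:completion} to a curve of genus two. One explicit congruence is checked in Appendix~\ref{app}.

\subsection{Related works}
The evidence for Conjecture~\ref{conj} in \cite{GKS} consists of computations for twist knots, some torus knots, and some other knots with up to ten crossings. Basor, Conrey and Morrison \cite{BCM} proved it for twist knots. Their sequences are those of framed unknots, whose integrality was also studied by Luo and Zhu \cite{LZ}. Third-order congruences for framed sequences were considered by M\"uller \cite{Mu}. The description of torus knots by fractional framing goes back to Rosso and Jones \cite{RJ} and to Brini, Eynard and Mari\~no \cite{BEM}. Their extremal invariants were related to lattice paths by Panfil, Sto\v si\'c and Su\l kowski \cite{PSS}. We know of no earlier counterexample, and of no earlier proof for all torus knots in the zero framing.

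From \cite{LPZ} we take the pole estimate, the integrality theorem and the cycle form of the cable formula. Lemma~\ref{lem:exchange} is in the spirit of their double-coset expansion of a block exchange. The use of Frobenius lifts and $K_2$ to prove second-order congruences is due to Kontsevich, Schwarz, Vologodsky and Walcher \cite{KSV,SVW}. The form $\rho$ below and Lemma~\ref{lem:steinberg} belong to the theory of $p$-adic regulators of Coleman and de Shalit \cite{CdS}. The form $\omega$ is an elementary analogue of the regulator on $K_4$ studied by Besser and de Jeu \cite{BdJ}. The link between expansion coefficients and the Cartier operator is classical; see Katz \cite{Katz}.

\subsection{AI Disclosure}
This paper was written by an AI system, without the use of computer algebra. The numerical table in Appendix~\ref{app} comes with two independent exact checks.

\section{Cycle amplitudes and the extremal curve}\label{sec:curve}

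\subsection{Cycle amplitudes}
Let $\check Z_n^\tau$ be $\{n\}$ times the signed $\tau$-framed invariant of $K$ colored by the power sum $P_n$, as in \cite{LPZ}. We use two facts, which are due to \cite{LP} for $\tau=0$.
\begin{enumerate}[label=(F\arabic*)]
\item In the logarithm of the partition function $\sum_AW_A^\tau s_A$, summed over all partitions $A$, the coefficient of a product of $l$ power sums has order at least $l-2$ at $q=1$ \cite[Theorem~3.4]{LPZ}.
\item The polynomials $b_r^\tau(a)$ have integer coefficients \cite[Theorem~1.3]{LPZ}.
\end{enumerate}

Fix a nondegenerate end of $K$ and a framing, and drop both from the notation. Let $V_r$ be the coefficient of $a^{r\nu}$ in $W_r^\tau$. Let $A_n$ be the coefficient of $a^{n\nu}$ in $\check Z_n^\tau|_{q=1}$. Put $q^2=e^\hbar$ and specialize the power sums to $p_m=x^m$. By (F1), only single power sums contribute to the pole at $\hbar=0$. Taking extremal coefficients and comparing with \eqref{eq:bps} gives
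\begin{equation}\label{eq:pole}
 \log\sum_{r\ge0}V_rx^r=\frac1\hbar\sum_{n\ge1}\frac{A_n}{n^2}x^n+O(1),
 \qquad A_n=\sum_{r\mid n}r^2b_r .
\end{equation}
We have $A_1\ne0$. By (F2),
\begin{equation}\label{eq:Y}
 Y:=\exp\sum_{n\ge1}\frac{A_n}nx^n=\prod_{r\ge1}(1-x^r)^{-rb_r}\in1+x\Z[[x]].
\end{equation}
Thus $A_n=\Res x^{-n}\dlog Y$, where $\Res$ is the residue at the origin.

For a prime $p$ put
\begin{equation}\label{eq:cN}
 c_N=\frac{A_N-A_{N/p}}{N^2},
\end{equation}
where $A_{N/p}=0$ if $p\nmid N$. This is the normalized difference between a cycle and the Adams transform of a shorter one.

\begin{lemma}\label{lem:mobius}
Let $(A_n)$ be an integer sequence, and define $b_r\in\Q$ by $A_n=\sum_{r\mid n}r^2b_r$. Then $c_{p^k}=b_{p^k}$. For $\gamma\in\Z$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\gamma b_r\in r\Z$ for all $r$;
\item $\gamma c_N\in N\Z_p$ for all primes $p$ and all multiples $N$ of $p$.
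\end{enumerate}
If $8\mid\gamma$, these conditions are unchanged when $A_n$ is replaced by $-A_n$ or by $(-1)^nA_n$.
\end{lemma}
\begin{proof}
We have
\[
 c_N=\sum_{d\mid N,\ p\nmid d}d^{-2}b_{N/d},\qquad
 b_N=\sum_{d\mid N,\ p\nmid d}\mu(d)d^{-2}c_{N/d}.
\]
If $p\nmid N$, both numbers lie in $\Z_p$. This proves the first two claims. The substitutions change $c_N$ at most by a sign, unless $p=2$ and $N\equiv2\pmod4$. In that case $8c_N\in N\Z_2$ for every integer sequence.
\end{proof}

\subsection{The extremal curve}
Put $\eps=Y-1$. Since $A_1\ne0$, there is a unique $\Phi\in\Q[[\eps]]^\times$ with $x=\eps/\Phi$. We call this relation the \emph{extremal curve}. It gives
\begin{equation}\label{eq:lagrange}
 A_n=[\eps^{n-1}]\ \Phi^n(1+\eps)^{-1}.
\end{equation}

\begin{lemma}\label{lem:slope}
All $V_r$ are nonzero. There is a unique $\Lambda\in\Q[[y,\hbar]]$ such that
\begin{equation}\label{eq:slope}
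 (e^{(r+1)\hbar}-1)V_{r+1}=\Lambda(r\hbar,\hbar)V_r\qquad(r\ge0),
\end{equation}
and $\Phi=\Lambda(\log Y,0)$.
\end{lemma}
\begin{proof}
Let $Z=\sum V_rx^r$, $\vartheta=x\partial_x$ and $E_j=Z^{-1}(\hbar\vartheta)^jZ$. By \eqref{eq:pole}, $E_1\in x\Q[[x,\hbar]]$ and $E_1\equiv\log Y\pmod\hbar$. The recursion $E_{j+1}=\hbar\vartheta E_j+E_1E_j$ gives
\[
 E_j\in(x,\hbar)^j,\qquad E_j\equiv(\log Y)^j\pmod\hbar .
\]
Since $\log Y=A_1x+\cdots$, every element of $\Q[[x,\hbar]]$ has the form $\sum_j\Lambda_jE_j$ with $\Lambda_j\in\Q[[\hbar]]$.

Apply this to $x^{-1}\bigl(Z(e^\hbar x)/Z(x)-1\bigr)$, which lies in $\Q[[x,\hbar]]$ and is congruent to $(Y-1)/x$ modulo $\hbar$. Put $\Lambda=\sum_j\Lambda_jy^j$. Reducing modulo $\hbar$ gives $\Phi=\Lambda(\log Y,0)$. Multiplying by $Z$ and taking the coefficient of $x^r$ gives \eqref{eq:slope}.

As $\Lambda(0,0)=A_1\ne0$, every $V_r$ is nonzero. Hence \eqref{eq:slope} determines $\Lambda(r\hbar,\hbar)$ for all $r\ge0$. These values determine each homogeneous part of $\Lambda$.
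\end{proof}

The uniqueness of $\Lambda$ has two consequences. First, a change of framing by $f$ multiplies $V_{r+1}/V_r$ by $(-1)^fe^{fr\hbar}$. Hence
\begin{equation}\label{eq:framing}
 \Phi^{\tau+f}=(-Y)^f\Phi^\tau,\qquad
 A_n^{\tau+f}=(-1)^{fn}\Res\,(xY^{-f})^{-n}\dlog Y,
\end{equation}
where $x$ and $Y$ in the second formula refer to the framing $\tau$. Second, at the top end the unknot has $V_{r+1}/V_r=q^r/\{r+1\}$, so $\Phi_U=Y$. For knots that are nondegenerate at the top, it follows that
\begin{equation}\label{eq:product}
 V_r(K)=\frac{V_r(K')V_r(K'')}{V_r(U)}\ \text{ for all }r
 \quad\Longrightarrow\quad
 \Phi_K=\frac{\Phi_{K'}\Phi_{K''}}Y .
\end{equation}

\section{A local Hecke identity}\label{sec:hecke}

In this section $V_r$ refers to the top end and the zero framing.

\subsection{The top coefficient of a closed braid}
Let $\HH_N$ be the Hecke algebra over $\Q(q)$, with generators $g_i$ satisfying $g_i-g_i^{-1}=z$. For $w\in S_N$, let $T_w$ be the product of the \emph{inverse} generators along a reduced word of $w$. Let $t_\HH$ be the linear form with $t_\HH(T_w)=\delta_{w,1}$. The $g_i^{-1}$ satisfy the Hecke relation with $-z$ in place of $z$, so
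\begin{equation}\label{eq:dual}
 t_\HH(T_vT_w)=\delta_{vw,1};
\end{equation}
see \cite[Chapter~8]{GP}.

Let $\Tr(h)$ be the framed HOMFLY--PT evaluation of the closure of $h\in\HH_N$. Either $w\in S_{N-1}$, or $T_w=h\,g_{N-1}^{-1}h'$ with $h,h'\in\HH_{N-1}$. Closing the last strand gives a factor $(a-a^{-1})/z$ in the first case and $a^{-1}$ in the second. By induction, the powers of $a$ in $\Tr(h)$ lie between $-N$ and $N$, and the coefficient of $a^N$ is $z^{-N}t_\HH(h)$. This is the familiar argument for the Morton--Franks--Williams bound \cite{Morton}.

Fix $r$, and let $e\in\HH_r$ be the symmetrizing idempotent. For $\bb\in B_s$, let $\bb^{(r)}\in\HH_{rs}$ be the blackboard $r$-parallel of $\bb$ multiplied by $e^{\otimes s}$. The two factors commute. Put
\[
 \langle\bb\rangle=z^{-rs}t_\HH(\bb^{(r)}).
\]
If $\bb$ has writhe $\mathsf w$ and closes to a knot, then $\Tr(\bb^{(r)})=a^{r\mathsf w}q^{\mathsf wr(r-1)}W_r$. Therefore
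\begin{equation}\label{eq:braid-top}
 \begin{gathered}
 \text{the powers of $a$ in $W_r$ lie in }[-r(s+\mathsf w),\,r(s-\mathsf w)],\\
 [a^{r(s-\mathsf w)}]\,W_r=q^{-\mathsf wr(r-1)}\langle\bb\rangle .
 \end{gathered}
\end{equation}

\subsection{Two block exchanges}
Put $\theta_k=\langle\sigma_1^k\rangle/V_r(U)$, where $\sigma_1^k\in B_2$ and $V_r(U)=z^{-r}t_\HH(e)$.

\begin{lemma}\label{lem:exchange}
For $\bb_1,\bb_2\in B_s$ and $k_1,k_2\in\Z$,
\[
 \bigl\langle\bb_1\sigma_s^{k_1}\sigma_{s+1}^{-1}\,\bb_2\sigma_s^{k_2}\sigma_{s+1}^{-1}\bigr\rangle
 =\theta_{k_1}\theta_{k_2}\langle\bb_1\bb_2\rangle,
\]
where the braid on the left has $s+2$ strands.
\end{lemma}
\begin{proof}
Divide the $r(s+2)$ strands into packets of $r$. The parallel of $\sigma_{s+1}^{-1}$ is $T_d$, where the involution $d$ exchanges the last two packets. Put
\[
 h_i=(\bb_i\sigma_s^{k_i})^{(r)}\otimes e\in\HH_{r(s+1)}\otimes\HH_r .
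\]
We must compute $t_\HH(h_1T_dh_2T_d)$.

The only descent of $d$ is at position $r(s+1)$. So $T_vT_d=T_{vd}$ for $v\in S_{r(s+1)}\times S_r$. For $v,w$ in this subgroup, \eqref{eq:dual} gives
\begin{equation}\label{eq:two-blocks}
 t_\HH(T_vT_dT_wT_d)=\delta_{v,\,dw^{-1}d}.
\end{equation}
If $v=dw^{-1}d$, then $v$ and $w$ preserve each of the last two packets. We may therefore replace $h_i$ by $\pi(h_i)$, where $\pi$ is the projection onto $\HH_{rs}\otimes\HH_r\otimes\HH_r$ along the remaining basis elements.

The map $\pi$ is a bimodule map over this subalgebra, and $e\HH_re=\Q(q)e$. Hence
\[
 \pi(h_i)=\eta_i\,\bb_i^{(r)}\otimes e\otimes e,
 \qquad
 \eta_i=\frac{t_\HH((\sigma_1^{k_i})^{(r)})}{t_\HH(e)^2}=\frac{\theta_{k_i}}{V_r(U)}.
\]
The coefficients of $\pi(h_2)$ are invariant under conjugation of the index by $d$. By \eqref{eq:two-blocks} and \eqref{eq:dual},
\[
 t_\HH(h_1T_dh_2T_d)=t_\HH\bigl(\pi(h_1)\pi(h_2)\bigr)
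 =\eta_1\eta_2\,t_\HH\bigl((\bb_1\bb_2)^{(r)}\bigr)\,t_\HH(e)^2 .
\]
Multiplying by $z^{-r(s+2)}$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
For $n\ge1$, $K_n$ is an alternating hyperbolic knot with crossing number $4n+6$.
\end{lemma}
\begin{proof}
The permutation of \eqref{eq:Kn} is the square of a $(2n+1)$-cycle, so the closure is a knot. The diagram is alternating and reduced, and it has $4n+6$ crossings. It is prime, because any two adjacent generators alternate twice around the braid. By the Kauffman--Murasugi--Thistlethwaite theorem the crossing number is $4n+6$. This number is even, so $K_n$ is not a $(2,k)$ torus knot. By Menasco \cite{Menasco}, it is prime and hyperbolic.
\end{proof}

\section{Cabling and the extremal curves of torus knots}\label{sec:cable}

\subsection{Cycle amplitudes of torus knots}
\begin{lemma}\label{lem:torus}
Let $1\le D<k$ be coprime. Then $T(D,k)$ is nondegenerate at both ends. In the framing $Dk$, its amplitudes at the top and at the bottom are
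\[
 A_m^+=\frac{(-1)^{Dkm}}{D+k}\binom{(D+k)m}{Dm},\qquad
 A_m^-=\frac{(-1)^{D(k+1)m}}{k}\binom{km}{Dm}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:braid-top}, the degree bounds hold with $\nu_\pm=k(1-D)\pm D$. Put $n=mD$. For a cable of the unknot, the cycle form of the Rosso--Jones formula \cite[Lemma~6.1]{LPZ} reads
\[
 \check Z_m^{Dk}=(-1)^{Dkm}a^{mk(1-D)}\{m\}
 \sum_{j=0}^{n-1}(-1)^jq^{mk(n-1-2j)}W_{(n-j,1^j)}(U).
\]
Write $\{j\}!=\{1\}\cdots\{j\}$. By the hook-content formula, the coefficient of $a^{\pm n}$ in $W_{(n-j,1^j)}(U)$ is
\[
 \frac{(\pm1)^nq^{\pm n(n-1-2j)/2}}{\{n\}\,\{j\}!\,\{n-1-j\}!}.
\]
By the $q$-binomial theorem, the two extremal coefficients of $(-1)^{Dkm}\check Z_m^{Dk}$ are
\[
 \frac{\{m\}}{\{n\}}\prod_{i=1}^{n-1}\frac{\{mk+i\}}{\{i\}}
 \qquad\text{and}\qquad
 (-1)^n\frac{\{m\}}{\{n\}}\prod_{i=1}^{n-1}\frac{\{mk-n+i\}}{\{i\}} .
\]
Letting $q\to1$ gives the formulas. In particular $A_1^\pm\ne0$.
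\end{proof}

\subsection{Two-strand torus knots}
Define $G_{-1}=G_0=1$ and $G_{j+1}=uG_j-G_{j-1}$. Thus
\[
 G_1=u-1,\qquad G_2=u^2-u-1,\qquad G_3=u^3-u^2-2u+1 .
\]
The recursion shows that consecutive $G_j$ are coprime over every field, that $G_j(2)=1$, and that
\begin{equation}\label{eq:cassini}
 G_{j+1}G_{j-1}-G_j^2=u-2 .
\end{equation}
Put $M_j=G_j(G_{j+1}-G_j)/(u-2)$. Then $M_j(2)=j+1$, and
\[
 M_1=u(u-1),\qquad M_2=(u^2-1)(u^2-u-1).
\]
The equation $Y=G_{j+1}(u)/G_j(u)$ is equivalent to
\begin{equation}\label{eq:eps}
 \eps=(u-2)M_j(u)/G_j(u)^2 .
\end{equation}
It has a unique solution $u\in2+\eps\Q[[\eps]]$.

\begin{lemma}\label{lem:two-strand}
Let $k=2j+1\ge3$. At the top end of the zero-framed $T(2,k)$ we have $\Phi=M_j(u)Y^{2-k}$, where $Y=G_{j+1}(u)/G_j(u)$.
\end{lemma}
\begin{proof}
We first work in the framing $2k$. Define $w(X)\in X\Q[[X]]$ by $X=w(1-w)^{k/2}$. Lagrange inversion gives
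\[
 -\log(1-w(X))=\sum_{n\ge1}\binom{kn/2+n-1}{n-1}\frac{X^n}n .
\]
By Lemma~\ref{lem:torus}, the even part of this series is $\log Y$, evaluated at $x=X^2$. So we can write
\[
 1-w(X)=s/Y,\qquad 1-w(-X)=1/(sY),\qquad s\in1+X\Q[[X]].
\]
Adding the defining equations at $X$ and $-X$ gives
\[
 (Y-s)s^{k/2}+(Y-s^{-1})s^{-k/2}=0 .
\]
Put $u=s+s^{-1}$. Since $s^{j+1/2}+s^{-j-1/2}=(s^{1/2}+s^{-1/2})G_j(u)$, this says that $Y=G_{j+1}/G_j$. Multiplying the two defining equations and using \eqref{eq:cassini} gives
\[
 x=-w(X)w(-X)Y^{-k}=\Bigl(\frac uY-1-\frac1{Y^2}\Bigr)Y^{-k}
 =\frac{u-2}{G_{j+1}^2}\,Y^{-k}.
\]
By \eqref{eq:eps}, $\Phi^{2k}=M_jY^{k+2}$. Now apply \eqref{eq:framing}.
\end{proof}

\subsection{The curves of the knots \texorpdfstring{$K_n$}{Kn}}
\begin{proposition}\label{prop:curve}
The knot $K_n$ is nondegenerate at the top. In the framing $\tau$,
\[
 \Phi=(-1)^\tau M_1(u)M_2(v)Y^{-g},\qquad g=5-2n-\tau,
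\]
where $u,v\in2+\eps\Q[[\eps]]$ are defined by
\begin{equation}\label{eq:fiber}
 Y=\frac{G_2(u)}{G_1(u)}=\frac{G_3(v)}{G_2(v)} .
\end{equation}
\end{proposition}
\begin{proof}
We claim that
\begin{equation}\label{eq:VKn}
 V_r(K_n)=q^{2nr(r-1)}\,\frac{V_r(T(2,3))\,V_r(T(2,5))}{V_r(U)} .
\end{equation}
For $n=0$ this is multiplicativity under connected sum. For $n\ge1$ the braid \eqref{eq:Kn} has writhe $6$, and $V_r$ denotes the coefficient in \eqref{eq:braid-top}. Apply Lemma~\ref{lem:exchange} $n-1$ times with $k_1=k_2=1$, and then once with $(k_1,k_2)=(5,3)$. This gives
\[
 q^{6r(r-1)}V_r(K_n)=\theta_1^{2n-2}\theta_5\theta_3V_r(U).
\]
For odd $k$, \eqref{eq:braid-top} gives $\theta_k=q^{kr(r-1)}V_r(T(2,k))/V_r(U)$. In particular $\theta_1=q^{r(r-1)}$. This proves \eqref{eq:VKn}.

For $r=1$ we get $zV_1|_{q=1}=2\cdot3\ne0$, so $K_n$ is nondegenerate. By \eqref{eq:VKn}, $K_n$ in the framing $-2n$ satisfies the hypothesis of \eqref{eq:product}. Lemma~\ref{lem:two-strand} then gives $\Phi^{-2n}=M_1(u)M_2(v)Y^{-5}$. Finally apply \eqref{eq:framing}.
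\end{proof}

\begin{remark}
The same argument for $(\sigma_1\sigma_2^{-1})^2$ gives $A_n=\binom{3n-1}{n-1}$ for the figure-eight knot, in agreement with \cite{GKS}. For $10_{46}$, Proposition~\ref{prop:curve} and \eqref{eq:lagrange} give
\[
 b_1^+,\dots,b_5^+=6,\ -25,\ 287,\ -4141,\ 72757 .
\]
\end{remark}

\section{The Frobenius comparison to third order}\label{sec:frobenius}

\subsection{The third-order term}
Fix a prime $p$. Let $R=\Z_p[[x]]$ and $Y\in1+xR$. Put $A_n=\Res x^{-n}\dlog Y$, and define $c_N$ by \eqref{eq:cN}.

A \emph{Frobenius lift} is a substitution $\varphi$ with $\varphi(x)\in x^p(1+pR)$. For $p=2$ we also require $\varphi(x)/x^p$ to have constant term $1$. On forms put $\varphi_1=p^{-1}\varphi^*$. Every form is the sum of a constant multiple of $dx/x$ and the differential of a Laurent series over $\Q_p$. It follows that $\varphi_1$ preserves residues. For $f,f'\in x^\Z R^\times$ put
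\begin{equation}\label{eq:rho}
 \ell(f)=\frac1p\log\frac{f^p}{\varphi(f)}\in R,\qquad
 \rho(f,f')=\ell(f')\dlog f-\ell(f)\,\varphi_1\!\dlog f'.
\end{equation}
Note that $\varphi_1\!\dlog f=\dlog f-d\ell(f)$. Since $\ell(Y)$ vanishes at the origin, $\rho(x,Y)$ has no pole. Let $h\in x\Q_p[[x]]$ be its primitive, and put
\begin{equation}\label{eq:omega}
 \omega=h\dlog x-\tfrac12\ell(x)^2\,\varphi_1\!\dlog Y .
\end{equation}

\begin{proposition}\label{prop:third}
For every multiple $N$ of $p$,
\[
 c_N-\Res x^{-N}\omega\in\tfrac N{12}\Z_p .
\]
\end{proposition}
\begin{proof}
Put $\alpha=\ell(x)$, $\beta=\ell(Y)$ and $\kappa=\varphi_1\!\dlog Y=\dlog Y-d\beta$. We have $\varphi(x)=x^pe^{-p\alpha}$, so
\[
 A_{N/p}=\Res\varphi_1\bigl(x^{-N/p}\dlog Y\bigr)=\Res x^{-N}e^{N\alpha}\kappa .
\]
The bound $\ord_p(j!)\le(j-1)/(p-1)$ shows that $N^j/j!\in\frac{N^3}{12}\Z_p$ for $j\ge3$. Hence, modulo $\frac{N^3}{12}\Z_p$,
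\[
 A_N-A_{N/p}\equiv\Res x^{-N}\Bigl(d\beta-N\alpha\kappa-\frac{N^2}2\alpha^2\kappa\Bigr).
\]
For any series $f$ we have $\Res x^{-N}df=N\Res x^{-N}f\dlog x$. Applying this to $\beta$, the first two terms give $N\Res x^{-N}\rho(x,Y)$. Applying it to $h$, this equals $N^2\Res x^{-N}h\dlog x$. Now divide by $N^2$.
\end{proof}

\subsection{Dependence on the framing}
Call a form $\eta\in\Q_p[[x]]dx$ \emph{exact} if it lies in $dR$. For any generator $y$ of the ideal $xR$, this is equivalent to $\Res y^{-N}\eta\in N\Z_p$ for all $N\ge1$.

Take $\varphi(x)=x^p$. With $\beta=\ell(Y)$ we have
\[
 \beta=\sum_{n\ge1}nc_nx^n\in R,\qquad
 \beta\dlog x=dw,\quad\text{where }w=\sum_{n\ge1}c_nx^n .
\]
For $f\in\Z$, the map $\varphi$ is also a Frobenius lift for the coordinate $x_f=xY^{-f}$. We have $\ell(x_f)=-f\beta$ and $\rho(x_f,Y)=dw-f\beta\,d\beta$. Substituting in \eqref{eq:omega}, we find that the form attached to $(x_f,Y)$ is
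\begin{equation}\label{eq:linear}
 \omega_f=\omega_0-f\omega'+\frac{f^2}6\,d(\beta^3),
\end{equation}
where
\[
 \omega_0=w\dlog x,\qquad \omega'=w\dlog Y+\tfrac12\beta^2\dlog x .
\]

\begin{lemma}\label{lem:criterion}
Let $x,Y$ come from a framed knot, and let $24\mid\gamma$. Improved integrality with constant $\gamma$ holds after a change of framing by $f$ if and only if $\gamma(\omega_0-f\omega')$ is exact for every $p$.
\end{lemma}
\begin{proof}
By (F2), $w\in R$, so $\gamma\omega_f\in R\,dx$. Hence $\gamma\omega_f$ is exact if and only if $\Res x_f^{-N}\gamma\omega_f\in N\Z_p$ for all multiples $N$ of $p$. By \eqref{eq:framing}, Proposition~\ref{prop:third} and Lemma~\ref{lem:mobius}, this holds for all $p$ exactly when the stated integrality holds. The last term of \eqref{eq:linear} is exact after multiplication by $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framing}]
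Take $x,Y$ in the framing $\tau_0$, and put $f=\tau_1-\tau_0$. We may assume $f\neq0$. By Lemma~\ref{lem:criterion}, $24\gamma\omega_0$ and $24\gamma(\omega_0-f\omega')$ are exact for every $p$. So $24\gamma f\omega_0$ and $24\gamma f\omega'$ are exact. Apply the lemma again.
\end{proof}

\subsection{Torus knots}
Let $D,k'\ge1$ and $B_n=\binom{(D+k')n}{Dn}$. We need two properties of these numbers. The first is the Jacobsthal--Kazandzidis congruence, in a form that includes $p=2,3$ (see \cite{Gessel}):
\begin{equation}\label{eq:jacobsthal}
 B_N/B_{N/p}\in1+\tfrac{N^3}{12}\Z_p\qquad(p\mid N).
\end{equation}
The second is a weak form of a divisibility theorem of Guo \cite{Guo}:
\begin{equation}\label{eq:carry}
 Dk'm\,B_mB_n\in(m+n)\Z\qquad(m,n\ge1).
\end{equation}
To prove \eqref{eq:carry}, recall that $\ord_pB_m$ is the number of $i\ge1$ for which the fractional parts of $Dm/p^i$ and $k'm/p^i$ have sum at least $1$. Suppose that $\ord_p(Dk'm)<i\le\ord_p(m+n)$. Then these two fractional parts are nonzero, and $n\equiv-m\pmod{p^i}$. So the four fractional parts for $m$ and $n$ add up to $2$. Hence $i$ is counted for at least one of $B_m$ and $B_n$, which proves \eqref{eq:carry}.

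\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Take $k'=k$ at the top and $k'=k-D$ at the bottom. Work in the framing $Dk$. By Lemma~\ref{lem:torus}, we have $A_n=B_n/(D+k')$, possibly after replacing $x$ by $-x$. This replacement is harmless by Lemma~\ref{lem:mobius}. Put $\gamma=24Dk'(D+k')^2$ and fix $p$. It suffices to show that $\gamma\omega_0$ and $\gamma\omega'$ are exact, since then $\gamma\omega_f$ is exact for all $f$ and Proposition~\ref{prop:third} applies.

For every $m\ge1$ we have
\begin{equation}\label{eq:cm}
 c_m\in\tfrac m{12}A_m\Z_p,\qquad mc_m\in A_m\Z_p .
\end{equation}
For $p\nmid m$ this is clear. For $p\mid m$ it follows from \eqref{eq:jacobsthal} and $m^2/12\in\Z_p$. Since the $A_m$ are integers, $12\omega_0$ is exact. Next,
\[
 \Res x^{-N}\omega'=\sum_{\substack{m+n=N\\ m,n\ge1}}
 \Bigl(c_mA_n+\tfrac12(mc_m)(nc_n)\Bigr).
\]
By \eqref{eq:cm}, each summand lies in $\frac1{24}mA_mA_n\Z_p$. By \eqref{eq:carry}, $\gamma$ times it lies in $N\Z_p$. So $\gamma\omega'$ is exact.

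This proves the stated divisibilities. They pass to mirror images, because taking the mirror image replaces $(q,a)$ by $(q^{-1},a^{-1})$.
\end{proof}

\section{The Cartier operator and periodicity}\label{sec:cartier}

In this section $p$ is odd. Let $\XX$ be a smooth projective curve over $\Z_p$ with geometrically connected fibers, and let $\bar\XX$ be its special fiber. Let $\mathcal O$ be the local ring of $\XX$ at the generic point of $\bar\XX$, and let $\EE$ be its $p$-adic completion. Then $\EE/p\EE$ is the function field of $\bar\XX$.

We write $\CC$ for the Cartier operator on rational differentials of $\bar\XX$. In a uniformizer $t$ at any closed point,
\begin{equation}\label{eq:cartier}
 \CC\Bigl(\sum a_nt^n\frac{dt}t\Bigr)=\sum a_{pn}^{1/p}t^n\frac{dt}t .
\end{equation}
The curve $\bar\XX$ is \emph{ordinary} if $\CC$ is injective on holomorphic differentials.

\begin{theorem}\label{thm:periodic}
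Let $x,Y\in\mathcal O^\times$ satisfy the following conditions.
\begin{enumerate}[label=(\alph*)]
\item The divisors of $x$ and $Y$ are supported on a divisor $E$ which is \'etale over $\Z_p$. There is a section $P_0\subset E$ along which $x$ has a simple zero and $Y=1$.
\item In $\bigwedge^2\mathcal O^\times$, the element $x\wedge Y$ is an integral combination of elements $(-1)\wedge f$ and $f\wedge(1-f)$, with all entries in $\mathcal O^\times$.
\item The curve $\bar\XX$ is ordinary.
\end{enumerate}
Put $A_n=\Res_{P_0}x^{-n}\dlog Y$. Then $c_{p^k}\in\Z_p$, and the sequence $(c_{p^k}\bmod p)_{k\ge2}$ is purely periodic.
\end{theorem}

\subsection{Steinberg elements}
Let $t\in\mathcal O$ reduce to a separating variable on $\bar\XX$. Then $\EE$ is an unramified extension of the completion of $\Z_p[t]_{(p)}$. So $d/dt$ extends uniquely to $\EE$, and $t\mapsto t^p$ extends uniquely to a lift $\varphi$ of the Frobenius of $\EE/p\EE$. The formulas \eqref{eq:rho} define $\ell(f)\in\EE$ and $\rho(f,f')\in\EE\,dt$ for $f,f'\in\EE^\times$.

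\begin{lemma}\label{lem:steinberg}
Under condition \textup{(b)}, $\rho(x,Y)\in d\EE$.
\end{lemma}
\begin{proof}
The map $\rho$ is additive in each multiplicative argument. We have $\rho(f,f)=\frac12d(\ell(f)^2)$, so $\rho$ is alternating modulo $d\EE$. Since $\ell(-1)=0$, we have $\rho(-1,f)=0$. It remains to treat $\rho(f,1-f)$.

For $m=1,2$ put $L_m(T)=\sum_{p\nmid n}T^n/n^m$. Modulo $p^i$ this series equals
\[
 (1-T^{p^i})^{-1}\sum_{0<n<p^i,\ p\nmid n}T^n/n^m .
\]
So it lies in the $p$-adic completion of $\Z_p[T,(1-T)^{-1}]$, and $L_m(f)\in\EE$ is defined. We have
\[
 TL_2'(T)=L_1(T)=-\frac1p\log\frac{(1-T)^p}{1-T^p}.
\]
For $j\le0$, the polylogarithm $\Li_j(T)$ lies in $\Z[T,(1-T)^{-1}]$. Put $\lambda=\ell(f)$ and
\[
 F_m=\sum_{j\ge m}\frac{p^{j-m}(-\lambda)^j}{j!}\Li_{m-j}(f^p)\qquad(m=1,2).
\]
These series converge in $\EE$, because $p$ is odd. Since $\varphi(f)=f^pe^{-p\lambda}$, Taylor's formula gives $F_1=\frac1p\log\bigl((1-f^p)/(1-\varphi(f))\bigr)$. Therefore
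\begin{align*}
 \ell(1-f)&=-L_1(f)+F_1,\\
 -\varphi_1\!\dlog(1-f)&=dF_1+\Li_0(f^p)\dlog f .
\end{align*}
Termwise differentiation gives
\[
 dF_2=\bigl(F_1+\lambda\Li_0(f^p)\bigr)\dlog f-F_1\,d\lambda .
\]
Combining these identities, $\rho(f,1-f)=d\bigl(-L_2(f)+F_2+\lambda F_1\bigr)$.
\end{proof}

\subsection{A differential with simple poles}
\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Fix a closed point $P$ of $\bar\XX$, and let $\bar P_0$ be the reduction of $P_0$. If $P\notin E$, add to $E$ an \'etale lift of $P$. Let $t$ generate the ideal of $E$ in the semilocal ring of $\XX$ at $P$ and $\bar P_0$. Such a generator exists because line bundles over a semilocal ring are trivial. As $E$ is \'etale, $t$ reduces to a uniformizer at both points. Let $\varphi$ be the lift with $\varphi(t)=t^p$. By Lemma~\ref{lem:steinberg}, choose $h\in\EE$ with $dh=\rho(x,Y)$.

Let $Q$ be $P$ or $\bar P_0$. The completed local ring of $\XX$ at $Q$ is $\mathsf W[[t]]$, where $\mathsf W$ is the ring of Witt vectors of the residue field. So $\EE$ embeds in the $p$-adic completion of $\mathsf W((t))$. By uniqueness of the extensions, this embedding commutes with $d/dt$, and $\varphi$ corresponds to $t\mapsto t^p$ together with the Frobenius of $\mathsf W$.

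By (a), $x$ and $Y$ lie in $t^\Z\,\mathsf W[[t]]^\times$. Since $\ell(t)=0$, we have $\ell(x),\ell(Y)\in\mathsf W[[t]]$. Hence $\rho(x,Y)\in\mathsf W[[t]]\,dt/t$. Write $h=\sum_{n\in\Z}h_nt^n$. Then $nh_n=0$ for $n<0$. As $\mathsf W$ has characteristic zero, $h\in\mathsf W[[t]]$. Subtracting a constant in $\Z_p$, we may assume that $h$ vanishes along $P_0$.

Define $\omega\in\EE\,dt$ by \eqref{eq:omega}. Its reduction $\bar\omega$ is a rational differential on $\bar\XX$. By the preceding paragraph, it has at most a simple pole at $P$. At $\bar P_0$ we have $\Z_p[[t]]=\Z_p[[x]]$, and $\varphi$ is a Frobenius lift in the sense of Section~\ref{sec:frobenius}. If $p^2\mid N$, then $N/12\in p\Z_p$. So Proposition~\ref{prop:third} shows that $c_N\in\Z_p$ for these $N$, and that
\begin{equation}\label{eq:Omega}
 \Omega:=\CC^2\bar\omega=\sum_{n\ge1}c_{p^2n}\,x^n\frac{dx}x\qquad\text{at }\bar P_0 .
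\end{equation}
It also shows that $c_p\in\Z_p$, and $c_1=A_1\in\Z_p$.

The right side of \eqref{eq:Omega} does not depend on $P$. A rational differential is determined by its expansion at one point, so $\Omega$ does not depend on $P$ either. By \eqref{eq:cartier}, $\Omega$ has at most a simple pole at $P$. Since $P$ was arbitrary, all poles of $\Omega$ are simple.

Let $\mathcal V$ be the space of differentials on $\bar\XX$ with at most simple poles, all lying among the poles of $\Omega$. It is a finite group, and $\CC$ maps it to itself. If $\eta\in\mathcal V$ and $\CC\eta=0$, then all residues of $\eta$ vanish by \eqref{eq:cartier}. So $\eta$ is holomorphic, and $\eta=0$ by (c). Thus $\CC$ permutes $\mathcal V$, and $\CC^M\Omega=\Omega$ for some $M\ge1$. By \eqref{eq:Omega}, the coefficient of $dx$ in $\CC^j\Omega$ is $c_{p^{2+j}}$. This proves the theorem.
\end{proof}

\section{A curve of genus two and completion of the proof}\label{sec:completion}

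We apply Theorem~\ref{thm:periodic} with $p=3$. The two rational functions in \eqref{eq:fiber} define finite maps $\mathbb P^1_u\to\mathbb P^1_Y$ and $\mathbb P^1_v\to\mathbb P^1_Y$ over $\Z_3$. Let $\XX$ be their fiber product, and let $P_0$ be the section $u=v=2$. For $g\in\Z$ put
\begin{equation}\label{eq:x}
 x=\frac{(Y-1)\,Y^g}{M_1(u)M_2(v)} .
\end{equation}
By Proposition~\ref{prop:curve}, the expansion of $Y$ in $x$ at $P_0$ is the series \eqref{eq:Y} of $K_n$ in the framing $\tau=5-2n-g$, up to the substitution $x\mapsto(-1)^\tau x$.

\subsection{Ordinary reduction}
\begin{lemma}\label{lem:ordinary}
The curve $\XX$ is smooth of genus two over $\Z_3$, and $\bar\XX$ is ordinary.
\end{lemma}
\begin{proof}
The first map is the double cover $u^2-(1+Y)u+(Y-1)=0$, with discriminant $(Y-1)^2+4$. So $\XX$ is the double cover of $\mathbb P^1_v$ given by
\begin{align*}
 y^2=F(v)&=\bigl(G_3(v)-G_2(v)\bigr)^2+4G_2(v)^2\\
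 &=v^6-4v^5+6v^4-11v^2+4v+8 .
\end{align*}
Modulo $3$,
\[
 F=v^6-v^5+v^2+v-1,\qquad F'=v^4-v+1 .
\]
The Euclidean algorithm has successive remainders $v^3-v^2-v-1$ and $-(v+1)^2$, and $F(-1)\ne0$. So $F$ is squarefree of degree six modulo $3$. This proves the first claim.

The holomorphic differentials of $\bar\XX$ have basis $dv/y$ and $v\,dv/y$. We have $\CC(v^i\,dv/y)=y^{-1}\CC(v^iF\,dv)$. Hence
\[
 \CC\Bigl(\frac{dv}y\Bigr)=\frac{(1-v)\,dv}y,\qquad
 \CC\Bigl(\frac{v\,dv}y\Bigr)=\frac{dv}y .
\]
These are linearly independent.
\end{proof}

\subsection{The divisors}
\begin{lemma}\label{lem:divisors}
The functions $x$ and $Y$ satisfy condition \textup{(a)}.
\end{lemma}
\begin{proof}
Both functions are nonzero and finite at the generic point of $\bar\XX$. We have
\[
 Y-1=\frac{u(u-2)}{G_1(u)}=\frac{(v-2)(v^2-1)}{G_2(v)} .
\]
So the zeros and poles of $M_1(u)=uG_1(u)$ and $M_2(v)=(v^2-1)G_2(v)$ lie over $Y=1$ and $Y=\infty$. Hence the divisors of $x$ and $Y$ lie over $Y\in\{0,1,\infty\}$.

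The discriminants of $G_2$ and $G_3$ are $5$ and $49$, which are units in $\Z_3$. So both covers of $\mathbb P^1_Y$ are \'etale over $Y=0$ and $Y=\infty$. The preimage $E_0\subset\XX$ of these two sections is therefore \'etale over $\Z_3$.

The first cover is also \'etale over $Y=1$, with the two disjoint sheets $u=2$ and $u=0$. So $v$ is an \'etale coordinate on $\XX$ along $Y=1$. Near the sheet $u=2$, the function $M_1(u)$ is a unit, and \eqref{eq:eps} shows that $x$ is a unit times $v-2$. Near the sheet $u=0$, the function $(Y-1)/M_1(u)$ is a unit, and $x$ is a unit times $(v^2-1)^{-1}$. So we may take for $E$ the disjoint union of $E_0$ and the three sections
\[
 (u,v)=(2,2),\quad(0,1),\quad(0,-1).
\]
The function $x$ has a simple zero along the first of these, which is $P_0$.
\end{proof}

\subsection{The Steinberg relation}
\begin{lemma}\label{lem:K2}
The functions $x$ and $Y$ satisfy condition \textup{(b)}.
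\end{lemma}
\begin{proof}
Write $\sim$ for equality modulo the subgroup in (b). Monic polynomials in $u$ or $v$ lie in $\mathcal O^\times$, so every function below does too. Put
\[
 \xi_j=\frac{u-2}{G_j^2},\qquad Y_j=\frac{G_{j+1}}{G_j},\qquad f_j=\frac{Y_{j-1}}{Y_j}.
\]
By \eqref{eq:cassini}, $\xi_j=(1-f_j)/f_j$ for $j\ge0$. Hence $\xi_j\wedge f_j\sim0$. Since $\xi_j=\xi_{j-1}Y_{j-1}^{-2}$,
\[
 \xi_j\wedge Y_j\sim\xi_j\wedge Y_{j-1}=\xi_{j-1}\wedge Y_{j-1}.
\]
As $Y_{-1}=1$, induction gives $\xi_j\wedge Y_j\sim0$ for all $j$. The same holds with $v$ in place of $u$. By \eqref{eq:eps} and \eqref{eq:x},
\[
 x=\xi_1(u)\,\xi_2(v)\,(Y-1)^{-1}\,Y^g,\qquad Y=Y_1(u)=Y_2(v).
\]
Since $(Y-1)\wedge Y\sim0$, we conclude that $x\wedge Y\sim0$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nondegeneracy is part of Proposition~\ref{prop:curve}. Take $g=5-2n-\tau$ in \eqref{eq:x}. By Lemmas~\ref{lem:ordinary}, \ref{lem:divisors} and~\ref{lem:K2}, Theorem~\ref{thm:periodic} applies. So $(c_{3^k}\bmod3)_{k\ge2}$ is purely periodic, with some period $M$. By Lemma~\ref{lem:nine} below, $c_9\equiv1\pmod3$. Hence $c_{3^{2+jM}}\equiv1\pmod3$ for all $j\ge0$. By Lemma~\ref{lem:mobius}, $b^{+,\tau}_{3^k}(K_n)=(-1)^\tau c_{3^k}$, which gives the stated congruence.

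If $\gamma^+b_r^+\in r\Z$ for all $r$, then $3^{2+jM}$ divides $\gamma^+$ for every $j$. So $\gamma^+=0$, and Conjecture~\ref{conj} fails.
\end{proof}

\appendix
\section{The congruence modulo \texorpdfstring{$3^5$}{243}}\label{app}

For the function \eqref{eq:x}, formula \eqref{eq:lagrange} reads
\[
 A_n=[\eps^{n-1}]\ M_1(u)^nM_2(v)^n(1+\eps)^{-gn-1}.
\]

\begin{lemma}\label{lem:nine}
For every $g\in\Z$ we have $A_9-A_3\equiv81\pmod{243}$. Equivalently, $c_9\equiv1\pmod3$.
\end{lemma}
\begin{proof}
Write $\zeta$ for $u-2$ or $v-2$. Then
\begin{align*}
 G_1&=1+\zeta,& M_1&=2+3\zeta+\zeta^2,\\
 G_2&=1+3\zeta+\zeta^2,& M_2&=3+13\zeta+16\zeta^2+7\zeta^3+\zeta^4 .
\end{align*}
Lagrange inversion applied to \eqref{eq:eps} gives, for $i=1,2$ and $1\le j<n$,
\begin{equation}\label{eq:table}
 [\eps^j]\,M_i^n=\frac nj\,[\zeta^{j-1}]\ M_i'\,M_i^{\,n-1-j}\,G_i^{2j}.
\end{equation}

For $n=3$ we obtain, modulo $\eps^3$,
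\[
 M_1^3M_2^3=(8+18\eps+21\eps^2)(27+117\eps+282\eps^2)=216+1422\eps+4929\eps^2 .
\]
Hence
\[
 A_3=3723-3294g+972g^2\equiv78+108g\pmod{243}.
\]

For $n=9$, let $m_j$, $m_j'$ and $\pi_j$ be the coefficients of $\eps^j$ in $M_1^9$, $M_2^9$ and $M_1^9M_2^9$. Formula \eqref{eq:table} gives the following table.
\[
\begin{array}{c|rr|rrr}
\toprule
 j& m_j& m_j'& m_j\bmod243& m_j'\bmod243& \pi_j\bmod243\\
\midrule
 0& 512& 19683& 26& 0& 0\\
 1& 3456& 255879& 54& 0& 0\\
 2& 11808& 1725543& 144& 0& 0\\
 3& 27072& 8005230& 99& 81& 162\\
 4& 46602& 28610442& 189& 108& 135\\
 5& 63909& 83683647& 0& 36& 207\\
 6& 72345& 207905367& 174& 156& 168\\
 7& 69147& 449765649& 135& 108& 135\\
 8& 56628& 862207650& 9& 153& 117\\
\bottomrule
\end{array}
\]
We have
\[
 A_9=\sum_{k=0}^8(-1)^k\pi_{8-k}\prod_{i=1}^k\Bigl(1+\frac{9g}i\Bigr).
\]
Modulo $243$, the terms with $k\ge6$ vanish. The terms with $k=0,\dots,5$ are
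\[
 117,\quad-135,\quad168+81g,\quad-207-135g,\quad135+162g,\quad-162 .
\]
Their sum is $-84+108g$. Therefore $A_9-A_3\equiv-162\equiv81\pmod{243}$.
\end{proof}

\begin{remark}
The exact columns of the table can be checked against Lemma~\ref{lem:torus}. The knots $T(2,3)$ and $T(2,5)$, in the framings $6$ and $10$, have $\Phi=M_1Y^5$ and $\Phi=M_2Y^7$. Computing their ninth amplitudes in both ways gives
\begin{align*}
 \sum_{j=0}^8m_j\binom{44}{8-j}&=343176898988=\frac15\binom{45}{18},\\
 \sum_{j=0}^8m_j'\binom{62}{8-j}&=369816259792035=\frac17\binom{63}{18}.
\end{align*}
\end{remark}

\end{document}
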